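\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Self-improvement and instability of weighted Korn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $A_\infty$ weights for which Korn's inequality holds in $L^p(w)$, $1<p<\infty$, uniformly over cubes. They are exactly the weights that support the lower order Poincar\'e--Korn inequality with the same exponent, and exactly those that support the geometric rigidity estimate of Friesecke, James and M\"uller. All three inequalities self-improve to a smaller exponent, which gives a Keith--Zhong theorem for the symmetric gradient.

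The scalar Poincar\'e inequality is necessary, but we show that it is not sufficient, even with exponent $1$. In fact, Korn's inequality is unstable on $A_\infty$ weights under shears arbitrarily close to the identity, so no biLipschitz invariant condition on the weight can characterize it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems on weighted inequalities for derivatives set the stage for this paper. One belongs to the theory of singular integrals and the other to analysis on metric spaces.

\subsection{Previous results}

For a vector field $u:\R^n\to\R^n$, $n\ge2$, let $(\nabla u)_{ij}=\partial_ju_i$, and let $Eu=\sym\nabla u$ be the symmetric gradient. Korn's inequality says that $Eu$ controls $\nabla u$ in $L^p$, up to a constant skew-symmetric matrix. Since $\nabla u$ is recovered from $Eu$ by singular integrals, Muckenhoupt's condition is sufficient for the weighted inequality.

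\begin{theorem}[{\cite{DRS}; see also \cite{Ka,DG}}]\label{thm:Ap}
If $1<p<\infty$ and $w\in A_p$, then for all cubes $Q$ and all Lipschitz fields $u$,
\[
\inf_{A=-A^T}\int_Q|\nabla u-A|^p\,w\,dx\le C\int_Q|Eu|^p\,w\,dx .
\]
\end{theorem}

The first order calculus of scalar functions does not need $A_p$. It works for every doubling weight that supports a $p$-Poincar\'e inequality, that is, for every \emph{$p$-admissible} weight \cite{HKM,HK}. Like $A_p$, this larger class is open-ended.

\begin{theorem}[Keith and Zhong \cite{KZ}]\label{thm:KZ}
If a complete doubling metric measure space supports a $(1,p)$-Poincar\'e inequality with $1<p<\infty$, then it supports a $(1,s)$-Poincar\'e inequality for some $1\le s<p$.
\end{theorem}

The problem we consider is to determine the weights for which the conclusion of Theorem \ref{thm:Ap} holds. As far as we know, no necessary and sufficient condition was available, and it was not known whether $p$-admissibility suffices.

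\subsection{Description of results}

We solve this problem for $A_\infty$ weights. Theorem \ref{thm:main} shows that Korn's inequality is equivalent to an inequality for $u$ itself, in which the full gradient does not appear. The equivalence has no loss in the exponent, and it extends to the nonlinear rigidity estimate. The resulting condition is an inequality rather than a size condition on the weight, and Theorem \ref{thm:unstable} explains why: Korn's inequality can be destroyed by a measure preserving biLipschitz change of variables.

\subsection{The four inequalities}

Cubes are closed and have sides parallel to the axes. We write $\ell(Q)$ for the side length, $x_Q$ for the center, and $\Lambda Q$ for the concentric dilate of $Q$. Matrices carry the Euclidean norm. For a weight $w$ we put $w(Y)=\int_Yw\,dx$ and
\[
\|f\|_{p,Q}\equiv\Big(\frac1{w(Q)}\int_Q|f|^p\,w\,dx\Big)^{1/p}.
\]
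A \emph{rigid motion} is a field $R(x)=Ax+b$ with $A$ skew-symmetric. It satisfies
\begin{equation}\label{eq:rigid}
(R(x)-R(y))\cdot(x-y)=0 .
\end{equation}

\begin{definition}
Let $1\le p<\infty$. The weight $w$ satisfies the Korn inequality $(K_p)$, the Poincar\'e--Korn inequality $(PK_p)$, the geometric rigidity estimate $(GR_p)$, or the Poincar\'e inequality $(P_p)$, if there are constants $C,\Lambda\ge1$ such that the corresponding line below holds for all cubes $Q$, all Lipschitz fields $u$ and all Lipschitz functions $f$:
\begin{align}
\inf_{A=-A^T}\|\nabla u-A\|_{p,Q}&\le C\|Eu\|_{p,Q},\tag{$K_p$}\\
\inf_{R\ \mathrm{rigid}}\|u-R\|_{1,Q}&\le C\ell(Q)\|Eu\|_{p,\Lambda Q},\tag{$PK_p$}\\
\inf_{O\in SO(n)}\|\nabla u-O\|_{p,Q}&\le C\|\dist(\nabla u,SO(n))\|_{p,Q},\tag{$GR_p$}\\
\inf_{c\in\R}\|f-c\|_{1,Q}&\le C\ell(Q)\|\nabla f\|_{p,\Lambda Q}.\tag{$P_p$}
\end{align}
\end{definition}

\subsubsection{Main results}

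\begin{theorem}\label{thm:main}
Let $n\ge2$, $w\in A_\infty$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $w$ satisfies $(K_p)$.
\item $w$ satisfies $(PK_p)$.
\item $w$ satisfies $(GR_p)$.
\item There is $1<q<p$ such that $w$ satisfies $(K_r)$, $(PK_r)$ and $(GR_r)$ for all $q\le r<\infty$.
\end{enumerate}
Each of these conditions implies $(P_p)$.
\end{theorem}

\begin{theorem}\label{thm:unstable}
Let $n\ge2$, $1<p<a<\infty$ and $0<\varepsilon<1$. There are a bounded continuous weight $w\in A_a$ and a shear
\[
\Phi(x)=(x_1+g(x_2),x_2,\dots,x_n),\qquad \|g'\|_\infty\le2\varepsilon,
\]
with the following properties.
\begin{enumerate}
\item The weight $w$ satisfies $(PK_1)$, and hence $(K_r)$ and $(GR_r)$ for all $1<r<\infty$.
\item The pushforward $\widetilde w=w\circ\Phi^{-1}$ belongs to $A_a$ and satisfies $(P_1)$, but it fails $(K_p)$.
\end{enumerate}
\end{theorem}

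Thus $A_p$ cannot be replaced in Theorem \ref{thm:Ap} by any larger class $A_a$, even for $1$-admissible weights. Moreover, $w$ and $\widetilde w$ satisfy the same biLipschitz invariant conditions, and so we obtain the following.

\begin{corollary}
Let $1<p<\infty$. No condition that is invariant under biLipschitz pushforward characterizes $(K_p)$ among $A_\infty$ weights.
\end{corollary}

\subsection{History of the problem}

Korn's inequality holds on John domains for $1<p<\infty$ \cite{ADM}, and it fails for $p=1$ even on a cube \cite{Or,CFM}. Weighted versions have followed two lines. One treats Muckenhoupt weights \cite{Ka,DRS,DG}; Cassese \cite{Ca} recently obtained dimension-free bounds in that setting. The other treats powers of a distance function, usually the distance to the boundary \cite{KO,ADL,LG}. For recent weighted rigidity estimates see \cite{HR}.

Jiang and Kauranen \cite[Question 1.1]{JK} asked for a necessary and sufficient condition on a domain, and showed that under a separation property it is the John condition. Our problem is the counterpart of theirs for weights on $\R^n$. We do not treat domains here, nor weights outside $A_\infty$.

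\subsubsection{Our methods and their history}

The passage from $(PK_p)$ to Korn's inequality uses no singular integrals. Off a small set, $u$ plus a multiple of the identity is a monotone map, and we estimate its gradient by the area formula. This is Minty's change of variables \cite{Mi}, as used by Alberti and Ambrosio \cite{AA}. The local oscillation method of John, Str\"omberg and Lerner \cite{St,Ler} then gives $(K_r)$ for $r>p$, with a constant of order $(r-p)^{-1/p}$.

Since $p>1$, this constant is $o((r-p)^{-1})$, and that is what allows us to cross the endpoint. We use the Lipschitz truncations of \cite{AF} to multiply $\nabla u$ by a small negative power of its maximal function, as in the work of Iwaniec and Sbordone \cite{IS} and Lewis \cite{Lew} on very weak solutions. The error is of order $r-p$, so it can be absorbed. This step is in the spirit of \v{S}ne\u{\i}berg's theorem \cite{Sn}, and it relies on Theorem \ref{thm:KZ}. For the rigidity estimate we use the truncation and linearization of \cite{FJM}; see also \cite{CDM}.

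The weight in Theorem \ref{thm:unstable} is a lacunary series of plane waves in three directions, and the shear reduces these to two. The test fields are iterated laminates, as in \cite{Or,CFM}. Rapidly alternating functions at separated scales were used for two weight inequalities in \cite{NV}, and with a prescribed direction of oscillation in \cite{ALSU}.

\subsection{Proof of necessity}

The easy implications hold for every weight. The test field in the first one is taken from \cite[Section 4]{JK}.

\begin{lemma}\label{lem:easy}
Let $1<p<\infty$. Then $(K_p)$ implies $(P_p)$ and $(PK_p)$, and $(GR_p)$ implies $(K_p)$.
\end{lemma}

\begin{proof}
Let $A_0=e_1\otimes e_2-e_2\otimes e_1$, and put $u(x)=f(x)A_0(x-x_Q)$ on $Q$. Then $|\nabla u-fA_0|\le C\ell(Q)|\nabla f|$, and so $|Eu|\le C\ell(Q)|\nabla f|$. The $(1,2)$ entry in $(K_p)$ gives
\[
\inf_c\|f-c\|_{p,Q}\le C\ell(Q)\|\nabla f\|_{p,Q}.
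\]
This implies $(P_p)$. Given a general field $u$, apply it to the components of $u(x)-Ax$, with $A$ from $(K_p)$. This gives $(PK_p)$.

Now apply $(GR_p)$ to $x+tu(x)$. Since $\dist(I+t\nabla u,SO(n))\le t|Eu|+C_ut^2$ for small $t>0$, there are $O_t\in SO(n)$ with
\[
\|\nabla u-t^{-1}(O_t-I)\|_{p,Q}\le C\|Eu\|_{p,Q}+C_ut .
\]
The matrices $t^{-1}(O_t-I)$ are bounded as $t\to0$, and every limit point is skew-symmetric. This gives $(K_p)$.
\end{proof}

The remaining arguments are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the real variable tools.
\item In Section \ref{sec:above} we show that $(PK_p)$ implies $(K_r)$ for $r>p$, and we track the constant.
\item In Section \ref{sec:below} we use that constant to reach an exponent below $p$.
\item In Section \ref{sec:rigidity} we prove the rigidity estimate and finish the proof of Theorem \ref{thm:main}.
\item In Sections \ref{sec:weight} and \ref{sec:shear} we construct the weight and the shear of Theorem \ref{thm:unstable}.
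\end{itemize}

\subsection{Open problems}

\begin{enumerate}
\item Does Theorem \ref{thm:main} have an analogue for all the $\mathbb C$-elliptic operators of \cite{DG}? Section \ref{sec:above} uses the identity \eqref{eq:rigid}, which is special to the symmetric gradient.
\item Which biLipschitz maps preserve $(K_p)$ for every $A_\infty$ weight?
\end{enumerate}

\section{Preliminaries: affine functions, telescoping and local oscillation}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:rigidity} we fix $w\in A_\infty$. Recall that $w$ is doubling, that $w>0$ a.e., and that $w\in A_a$ for some $a<\infty$. Also, for every $\eta>0$ there is $\tau>0$ such that
\begin{equation}\label{eq:Ainf}
Y\subset Q,\quad |Y|\le\tau|Q|\qquad\Longrightarrow\qquad w(Y)\le\eta\,w(Q).
\end{equation}
Constants may depend on $n$, $p$, the $A_\infty$ characteristic of $w$, and the constants in the inequality being assumed. Put
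\[
M_sf(x)\equiv\sup_{Q\ni x}\|f\|_{s,Q}.
\]
Then $|f|\le M_sf$ a.e. The operator $M_1$ is of weak type $(1,1)$ with respect to $w\,dx$, and its norm on $L^r(w)$ is at most $Cr'$ for $1<r<\infty$.

\subsection{Affine functions}

If $\pi$ is affine and not zero, then the set $\{x\in Q:|\pi(x)|\le\tau\sup_Q|\pi|\}$ has measure at most $C\tau|Q|$. Consequently, if $N\ge1$ and $Y\subset Q$ satisfies $|Y|\ge c|Q|$, then
\begin{equation}\label{eq:affine}
\sup_{NQ}|\pi|+\ell(Q)|\nabla\pi|\le C_{N,c}\fint_Y|\pi|\,dx .
\end{equation}
By \eqref{eq:Ainf}, we also have
\begin{equation}\label{eq:affinew}
\sup_{Q}|\pi|+\ell(Q)|\nabla\pi|\le C\|\pi\|_{1,Q}.
\end{equation}

\begin{lemma}\label{lem:PKP}
Let $1\le p<\infty$. Then $(PK_p)$ implies $(P_p)$. If $p>1$, it also implies $(P_s)$ with $\Lambda=1$ for some $1\le s<p$.
\end{lemma}

\begin{proof}
Apply $(PK_p)$ to $fe_j$ and take the $j$th component. We obtain affine functions $\pi_j$ with $\partial_j\pi_j=0$ and
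\[
\|f-\pi_j\|_{1,Q}\le\gamma\equiv C\ell(Q)\|\nabla f\|_{p,\Lambda Q}.
\]
By \eqref{eq:affinew}, $\ell(Q)|\partial_j\pi_1|=\ell(Q)|\partial_j(\pi_1-\pi_j)|\le C\gamma$ for each $j$. So $\pi_1$ is within $C\gamma$ of a constant on $Q$, which proves $(P_p)$.

If $p>1$, Theorem \ref{thm:KZ} gives $(P_s)$ for some $s<p$. In a geodesic doubling space, a Poincar\'e inequality with dilation $\Lambda$ implies the one with $\Lambda=1$ \cite[Section 9]{HK}. We apply this to $\R^n$ with the maximum norm.
\end{proof}

\subsection{Telescoping and truncation}

\begin{lemma}\label{lem:tele}
Assume $(PK_p)$, $1\le p<\infty$. Let $P$ be a cube, let $u$ be Lipschitz, and put $G=M_p(\one_{\Lambda P}Eu)$. There is a rigid motion $R_P$ such that for all $x,y\in P$,
\begin{align}
|u(x)-R_P(x)|&\le C\ell(P)G(x),\label{eq:tele1}\\
|(u(x)-u(y))\cdot(x-y)|&\le C|x-y|^2(G(x)+G(y)).\label{eq:tele2}
\end{align}
\end{lemma}

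\begin{proof}
For each cube $P'\subset P$, let $R_{P'}$ minimize $\|u-R\|_{1,P'}$. Note that $\Lambda P'\subset\Lambda P$. Given $x\in P'$, choose cubes $P'=P_0\supset P_1\supset\cdots$ that contain $x$ and have $\ell(P_j)=2^{-j}\ell(P')$. By \eqref{eq:affinew}, doubling and $(PK_p)$,
\[
|R_{P_j}(x)-R_{P_{j+1}}(x)|\le C\big(\|u-R_{P_j}\|_{1,P_j}+\|u-R_{P_{j+1}}\|_{1,P_{j+1}}\big)\le C2^{-j}\ell(P')G(x).
\]
Since $u$ is Lipschitz, \eqref{eq:affinew} applied to $R_{P_j}-u(x)$ shows that $R_{P_j}(x)\to u(x)$. Hence
\[
|u(x)-R_{P'}(x)|\le C\ell(P')G(x).
\]
The case $P'=P$ is \eqref{eq:tele1}. For \eqref{eq:tele2}, choose $P'\subset P$ containing $x$ and $y$ with $\ell(P')\le|x-y|$, and use \eqref{eq:rigid}.
\end{proof}

\begin{lemma}\label{lem:trunc}
Assume $(P_s)$ with $\Lambda=1$. Let $u$ be Lipschitz on a cube $Q$, and put $G=M_s(\one_Q\nabla u)$. For each $t>0$ there is a Lipschitz field $u_t$ on $Q$ such that
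\[
|\nabla u_t|\le Ct,\qquad u_t=u\ \text{ on }F_t\equiv\{x\in Q:G(x)\le t\}.
\]
In particular $\nabla u_t=\nabla u$ a.e.\ on $F_t$. We take $u_t=0$ when $F_t$ is empty.
\end{lemma}

\begin{proof}
The previous telescoping argument, with constants in place of rigid motions, gives $|u(x)-u(y)|\le C|x-y|(G(x)+G(y))$ on $Q$. Now extend each component of $u|_{F_t}$ by McShane's formula.
\end{proof}

\subsection{Local oscillation and chains}

Let $D\ge1$ be such that $w(P)\le Dw(P')$ whenever $P'$ is a dyadic child of a cube $P$, and put $\eta_0=1/(4D)$. The next lemma is a form of the estimates in \cite{St,Ler}. Here and in Lemma \ref{lem:chain}, $f$ takes values in a Euclidean space.

\begin{lemma}\label{lem:osc}
Suppose that for every dyadic subcube $P$ of $Q$ there are a constant $A_P$ and a number $\alpha_P\ge0$ such that the set $B_P=\{x\in P:|f(x)-A_P|>\alpha_P\}$ satisfies $w(B_P)\le\eta_0w(P)$. Put $\alpha^*(x)=\sup_{P\ni x}\alpha_P$. Then
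\[
\|f-A_Q\|_{r,Q}\le Cr\|\alpha^*\|_{r,Q},\qquad1<r<\infty,
\]
with $C$ independent of $r$.
\end{lemma}

\begin{proof}
Given $P$, let $P_j$ be the maximal dyadic subcubes of $P$ with $w(B_P\cap P_j)>2\eta_0w(P_j)$. They cover $B_P$ up to a null set, and $\sum_jw(P_j)\le\frac12w(P)$. By maximality, $w(B_P\cap P_j)\le\frac12w(P_j)$. Hence some point of $P_j$ lies outside $B_P\cup B_{P_j}$, and so $|A_P-A_{P_j}|\le\alpha_P+\alpha_{P_j}$. Therefore
\[
|f-A_P|\one_P\le\alpha_P\one_P+\sum_j\big(\alpha_{P_j}+|f-A_{P_j}|\big)\one_{P_j}\quad\text{a.e.}
\]
Iterating from $P=Q$, we get $|f-A_Q|\le2\sum_{P\in\mathcal S}\alpha_P\one_P$ a.e.\ on $Q$. Here the cubes $P\in\mathcal S$ have pairwise disjoint subsets $Y_P$ with $w(Y_P)\ge\frac12w(P)$. For $h\ge0$,
\[
\int\sum_{P\in\mathcal S}\alpha_P\one_P\,h\,w\le2\sum_{P\in\mathcal S}\int_{Y_P}\alpha^*(M_1h)\,w\le2\int_Q\alpha^*(M_1h)\,w .
\]
The lemma follows by duality, since $M_1$ has norm at most $Cr$ on $L^{r'}(w)$.
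\end{proof}

We also need a standard way to remove dilations \cite{Ch,DRS}. The dependence on $r$ matters here, so we recall the proof in the Appendix.

\begin{lemma}\label{lem:chain}
Let $1<r<\infty$ and $\Lambda\ge1$. Suppose that $\inf_c\|f-c\|_{r,P}\le\|h\|_{r,\Lambda P}$ for all cubes $P$ with $\Lambda P\subset Q$. Then $\inf_c\|f-c\|_{r,Q}\le Cr\|h\|_{r,Q}$, with $C$ independent of $r$.
\end{lemma}

\section{Korn's inequality above the exponent}\label{sec:above}

\begin{lemma}\label{lem:minty}
Assume $(PK_p)$, $1\le p<\infty$. For every cube $P$ and every Lipschitz field $u$ there is a skew-symmetric matrix $A_P$ such that
\[
w\big(\{x\in P:|\nabla u(x)-A_P|>C\|Eu\|_{p,\Lambda P}\}\big)\le\eta_0w(P).
\]
\end{lemma}

\begin{proof}
If $Eu=0$ on $\Lambda P$, then $u$ is rigid on $P$ and there is nothing to prove. Otherwise let $G$ and $R_P$ be as in Lemma \ref{lem:tele}, and let $A_P=\nabla R_P$. Put
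\[
t=C_0\|Eu\|_{p,\Lambda P},\qquad F=\{x\in P:G(x)\le t\}.
\]
By the weak type inequality and doubling, we can fix $C_0$ so that $w(P\setminus F)\le\frac12\eta_0w(P)$.

By \eqref{eq:tele2} there is $C_1\ge1$ such that $|(u(x)-u(y))\cdot(x-y)|\le C_1t|x-y|^2$ for $x,y\in F$. Define the Lipschitz map
\[
T(x)\equiv2x+\frac{u(x)-R_P(x)}{C_1t}.
\]
By \eqref{eq:rigid}, $(T(x)-T(y))\cdot(x-y)\ge|x-y|^2$ for $x,y\in F$, so $T$ is injective on $F$. By \eqref{eq:tele1}, $T(F)$ lies in a ball of radius $C\ell(P)$.

At almost every point of $F$ we have $|Eu|\le G\le t$, and hence $(\nabla T\,\xi)\cdot\xi\ge|\xi|^2$ for all $\xi\in\R^n$. All singular values of $\nabla T$ are then at least $1$, and so $|\nabla T|\le\sqrt n\,|\det\nabla T|$. The area formula gives
\[
\int_F|\nabla T|\,dx\le\sqrt n\,|T(F)|\le C|P|.
\]
Thus $\int_F|\nabla u-A_P|\,dx\le Ct|P|$. By Chebyshev's inequality and \eqref{eq:Ainf}, there is $C_2$ such that
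\[
w\big(\{x\in F:|\nabla u-A_P|>C_2t\}\big)\le\tfrac12\eta_0w(P).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:above}
Assume $(PK_p)$, $1\le p<\infty$. Then $(K_r)$ holds for all $p<r<\infty$. For $p<r\le p+1$, it holds with a constant at most $C(r-p)^{-1/p}$, where $C$ does not depend on $r$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:minty}, we may apply Lemma \ref{lem:osc} to $f=\nabla u$ with $\alpha_P=C\|Eu\|_{p,\Lambda P}$. Then $\alpha^*\le CM_p(\one_{\Lambda Q}Eu)$ on $Q$. The norm of $M_1$ on $L^{r/p}(w)$ is at most $Cr/(r-p)$, and so
\[
\|\nabla u-A_Q\|_{r,Q}\le Cr\Big(\frac r{r-p}\Big)^{1/p}\|Eu\|_{r,\Lambda Q}
\]
for every cube $Q$. Lemma \ref{lem:chain}, applied to the skew-symmetric part of $\nabla u$, removes the dilation at the cost of another factor $Cr$.
\end{proof}

\section{Korn's inequality below the exponent}\label{sec:below}

\begin{proposition}\label{prop:below}
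Assume $(PK_p)$, $1<p<\infty$. Then $(K_q)$ holds for some $1<q<p$.
\end{proposition}

\begin{proof}
Let $s<p$ be given by Lemma \ref{lem:PKP}. For $0<\kappa\le\min\{\frac14,\frac{p-s}2\}$ put
\[
q=p-\kappa,\qquad r=p+\kappa,\qquad\beta=1-\frac qr .
\]
Then $q>1$ and $0<\beta\le2\kappa\le\frac12$. The constants $C$ in this proof do not depend on $\kappa$. Fix a cube $Q$, and write $\|\cdot\|_m$ for $\|\cdot\|_{m,Q}$.

\textbf{Step 1: normalization.} Let $\omega=\nabla u-Eu$. Subtracting a rigid motion from $u$, we may assume that each entry $\omega_{ij}$ has median zero on $Q$ with respect to $w\,dx$. If $\nabla u$ now vanishes on $Q$, we are done. Otherwise we normalize so that $\|\nabla u\|_q=1$. It suffices to bound $\|Eu\|_q$ from below.

Let $G=M_s(\one_Q\nabla u)$, which is bounded above and below by positive numbers on $Q$. Define $H=2^j$ on the set where $2^{j-1}<G\le2^j$. Since $q\ge\frac12(p+s)>s$, we have
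\begin{equation}\label{eq:H}
|\nabla u|\le H\ \text{ a.e.\ on }Q,\qquad\|H\|_q\le C.
\end{equation}
As $\frac1q=\frac1r+\frac\beta q$, H\"older's inequality gives
\[
1\le\|H^{-\beta}\nabla u\|_r\|H\|_q^\beta\le C\|H^{-\beta}\nabla u\|_r .
\]
The functions $H^{-\beta}\omega_{ij}$ also have median zero. Hence $|c|\le2\|H^{-\beta}\omega_{ij}-c\|_r$ for every $c\in\R$, and therefore $|A|\le C\|H^{-\beta}\nabla u-A\|_r$ for every skew-symmetric $A$. We conclude that
\begin{equation}\label{eq:lower}
1\le C\inf_{A=-A^T}\|H^{-\beta}\nabla u-A\|_r .
\end{equation}

\textbf{Step 2: the field $H^{-\beta}\nabla u$ is nearly a gradient.} With $u_t$ as in Lemma \ref{lem:trunc}, define
\[
v\equiv\sum_{k\in\Z}c_ku_{2^k},\qquad c_k=2^{-k\beta}-2^{-(k+1)\beta}\le\beta2^{-k\beta}.
\]
We have $u_{2^k}=0$ for very negative $k$, and $u_{2^k}=u$ for large $k$. So $v$ is Lipschitz on $Q$. At almost every point where $H=2^j$, we have $\nabla u_{2^k}=\nabla u$ for all $k\ge j$. Since $\sum_{k\ge j}c_k=2^{-j\beta}$, it follows that $\nabla v=H^{-\beta}\nabla u+\mathcal E$, where
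\[
|\mathcal E|\le\sum_{k<j}c_k|\nabla u_{2^k}|\le C\beta\sum_{k<j}2^{k(1-\beta)}\le C\beta H^{1-\beta}.
\]
Now $(1-\beta)r=q$, so \eqref{eq:H} gives
\begin{equation}\label{eq:error}
\|\mathcal E\|_r\le C\kappa,\qquad\|H^{-\beta}Eu\|_r\le\big\||Eu|^{1-\beta}\big\|_r=\|Eu\|_q^{q/r}.
\end{equation}

\textbf{Step 3: absorption.} Apply Proposition \ref{prop:above} to $v$, and use \eqref{eq:lower} and \eqref{eq:error}:
\[
1\le C\kappa^{-1/p}\|Ev\|_r+C\kappa\le C_3\kappa^{-1/p}\|Eu\|_q^{q/r}+C_3\kappa^{1-1/p}.
\]
Since $p>1$, we can fix $\kappa$ so that $C_3\kappa^{1-1/p}\le\frac12$. Then $\|Eu\|_q$ is bounded below by a positive constant independent of $u$ and $Q$.
\end{proof}

\section{Geometric rigidity}\label{sec:rigidity}

\begin{proposition}\label{prop:rigidity}
Let $1<p<\infty$. Then $(K_p)$ implies $(GR_p)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:easy} and Proposition \ref{prop:above}, $(K_m)$ holds for all $m\ge p$. By Lemma \ref{lem:PKP}, $(P_s)$ holds with $\Lambda=1$ for some $s<p$. Fix $Q$, write $\|\cdot\|_m$ for $\|\cdot\|_{m,Q}$, and put $d=\dist(\nabla u,SO(n))$.

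\textbf{Step 1: large exponents.} Choose $a$ with $w\in A_a$. By \cite[Theorem 3.1]{FJM}, each cube $P$ has a rotation $O_P$ such that
\[
\Big(\fint_P|\nabla u-O_P|^2dx\Big)^{1/2}\le C\Big(\fint_Pd^2\,dx\Big)^{1/2}.
\]
The right side is at most $C\|d\|_{2a,P}$, by the $A_a$ condition. By Chebyshev's inequality and \eqref{eq:Ainf}, Lemma \ref{lem:osc} applies with $A_P=O_P$ and $\alpha_P=C\|d\|_{2a,P}$. Thus $(GR_m)$ holds for all $m>2a$.

\textbf{Step 2: bounded gradients.} Suppose that $|\nabla u|\le L$ on $Q$, and allow constants to depend on $L$. Let $m\ge p$. We claim that if $u$ satisfies the rigidity estimate with exponent $2m$, then it does so with exponent $m$. After a rotation of $u$, we may assume that $\|\nabla u-I\|_{2m}\le C\|d\|_{2m}$. Since $d$ is bounded,
\begin{equation}\label{eq:quad}
\|\nabla u-I\|_{2m}^2\le C\|d^2\|_m\le C\|d\|_m .
\end{equation}
For every matrix $X$ we have
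\[
|\sym X|\le\dist(I+X,SO(n))+2|X|^2 .
\]
Indeed, the rotation $O$ nearest to $I+X$ satisfies $|O-I|\le2|X|$ and $\sym(O-I)=-\frac12(O-I)^T(O-I)$.

Let $A$ be the skew-symmetric matrix that minimizes $\|\nabla u-I-A\|_m$. By $(K_m)$ for $u(x)-x$ and \eqref{eq:quad}, $\|\nabla u-I-A\|_m\le C\|d\|_m$. Also $|A|\le2\|\nabla u-I\|_m$, so \eqref{eq:quad} gives
\[
|e^A-I-A|\le C|A|^2\le C\|d\|_m .
\]
Since $e^A\in SO(n)$, the claim follows. Descending from an exponent $2^jp>2a$, we obtain $(GR_p)$ for fields with $|\nabla u|\le L$.

\textbf{Step 3: truncation.} For general $u$, apply Lemma \ref{lem:trunc} with $t=4\sqrt n$. Where $|\nabla u|>2\sqrt n$ we have $|\nabla u|\le2d$. Hence $G\le2\sqrt n+2M_s(\one_Qd)$, and so $G\le4M_s(\one_Qd)$ wherever $G>t$. It follows that
\[
|\nabla u-\nabla u_t|\le CG\one_{\{G>t\}}\le CM_s(\one_Qd),\qquad\|\nabla u-\nabla u_t\|_p\le C\|d\|_p .
\]
Step 2 applied to $u_t$ now gives $(GR_p)$ for $u$.
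\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:easy}, (3) implies (1), and (1) implies both (2) and $(P_p)$. Assume (2). Proposition \ref{prop:below} gives $(K_q)$ for some $1<q<p$, and then Lemma \ref{lem:easy} gives $(PK_q)$. By Proposition \ref{prop:above}, $(K_r)$ holds for all $r\ge q$. Lemma \ref{lem:easy} and Proposition \ref{prop:rigidity} then give $(PK_r)$ and $(GR_r)$, which is (4). Finally, (4) contains (3). \qed

\section{A lacunary weight with three directions}\label{sec:weight}

We turn to Theorem \ref{thm:unstable}. Fix $\delta$ with
\begin{equation}\label{eq:delta}
2^{1-a}<\delta<2^{1-p}.
\end{equation}
From now on constants may depend on $n,p,a,\delta$ and $\varepsilon$. For $k\ge1$ let $\lambda_k=4^{k^2}$ and $h_k=1/\lambda_k$, and define
\[
\nu_k=\begin{cases}e_2&k\text{ even},\\ e_1+\varepsilon_ke_2&k\text{ odd},\end{cases}
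\qquad
\varepsilon_k=\begin{cases}0&k\equiv1\pmod4,\\ \varepsilon&k\equiv3\pmod4.\end{cases}
\]
Any four consecutive $\nu_k$ include three pairwise nonparallel vectors. Our weight is
\begin{equation}\label{eq:w}
w(x)\equiv\sum_{k=1}^\infty\delta^k\psi(\lambda_k\,x\cdot\nu_k),\qquad\psi(t)\equiv\min\big\{1,\,8\dist\big(t,[-\tfrac14,\tfrac14]+\Z\big)\big\}.
\end{equation}
It is bounded and continuous. The $k$th term equals $\delta^k$ on the family of parallel slabs
\[
S_k\equiv\big\{x:\lambda_k\,x\cdot\nu_k\in(\tfrac38,\tfrac58)+\Z\big\}.
\]
Every cube of side $h_k$ contains a cube of side $h_k/16$ that lies in $S_k$. Since $h_{k+1}\le h_k/64$, it follows that
\begin{equation}\label{eq:density}
|Q\cap S_k\cap S_j|\ge c|Q|\qquad\text{whenever }\ell(Q)\ge h_k\text{ and }j\ge k.
\end{equation}

\subsection{The size of the weight}

Let $k(Q)$ be the least $k\ge1$ such that $h_k\le\ell(Q)$.

\begin{lemma}\label{lem:size}
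The weight $w$ belongs to $A_a$. Moreover, for $N\ge1$ and every cube $Q$,
\begin{equation}\label{eq:size}
w\ge c_N\frac{w(Q)}{|Q|}\quad\text{on }NQ\cap S_j,\qquad k(Q)\le j\le k(Q)+4.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=k(Q)$, and let $w_{<k}$ be the sum of the terms of \eqref{eq:w} with index less than $k$. If $k\ge2$, then $w_{<k}$ has Lipschitz constant at most $C\delta^k\lambda_{k-1}$, and $\ell(Q)<h_{k-1}$. If $k=1$, then $w_{<k}=0$. In both cases its oscillation on $NQ$ is at most $C_N\delta^k$. Hence
\[
w_{<k}+\delta^k\approx_N\mu_Q\equiv w_{<k}(x_Q)+\delta^k\quad\text{on }NQ .
\]
Since $w\le w_{<k}+C\delta^k$, we have $w(Q)\le C\mu_Q|Q|$. On $S_j$ with $j\ge k$ we have $w\ge w_{<k}+\delta^j$. This proves \eqref{eq:size}.

Let $\sigma=1/(a-1)$. By \eqref{eq:delta} we can choose $0<\eta<\frac12$ so that $\theta=\frac12+\eta$ satisfies $\theta\delta^{-\sigma}<1$. The periodic set $Z_j=\{x:\psi(\lambda_j\,x\cdot\nu_j)<\eta\}$ has density $\frac12+\frac\eta4$. Let $\mathcal G_j$ be the standard grid of cubes of side $4^{-j}h_j$. The cubes of $\mathcal G_{j-1}$ then have side $4^jh_j$. So for all large $j$, the cubes of $\mathcal G_j$ that meet $Z_j$ fill at most the fraction $\theta$ of each cube of $\mathcal G_{j-1}$. Covering $Q$ by cubes of $\mathcal G_k$ and iterating, we get
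\[
|Q\cap Z_{k+1}\cap\dots\cap Z_{k+i}|\le C\theta^i|Q|,\qquad i\ge1 .
\]
On the rest of $Q$ we have $w\ge w_{<k}+\eta\delta^{k+i}\ge c\delta^i\mu_Q$. Therefore
\[
\fint_Qw^{-\sigma}dx\le C\mu_Q^{-\sigma}\sum_{i\ge0}(\theta\delta^{-\sigma})^i\le C\mu_Q^{-\sigma}.
\]
Together with $w(Q)\le C\mu_Q|Q|$, this is the $A_a$ condition.
\end{proof}

\subsection{Three families of slabs are rigid}

We use the classical inequality
\begin{equation}\label{eq:classical}
\inf_{R\ \mathrm{rigid}}\int_U|u-R|\,dx\le C\operatorname{diam}(U)\int_U|Eu|\,dx
\end{equation}
for bounded convex sets $U$ with nonempty interior. The constant depends only on $n$ and the ratio of the diameter to the inradius \cite{Re}; see also \cite[Section 3]{DG}. Put $\Sigma_i=S_i\cup S_{i+1}\cup S_{i+2}\cup S_{i+3}$.

\begin{lemma}\label{lem:slabs}
There is $N\ge1$ with the following property. If $\ell(Q)\ge h_i$ and $u$ is Lipschitz, then there is a rigid motion $R$ such that
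\[
\int_{Q\cap S_i}|u-R|\,dx\le C\ell(Q)\int_{NQ\cap\Sigma_i}|Eu|\,dx .
\]
\end{lemma}

\begin{proof}
Rescale so that $h_i=1$.

\textbf{Step 1: cubes of side $2$.} Choose $j,j'\in\{i+1,i+2,i+3\}$ so that $\nu_i,\nu_j,\nu_{j'}$ are pairwise nonparallel. The hyperplanes $\nu_j^\perp$ and $\nu_{j'}^\perp$ together span $\R^n$, and each is spanned by its vectors $\xi$ with $\xi\cdot\nu_i=1$. So $\R^n$ has a basis consisting of such vectors. Only finitely many triples of directions occur, so we need only finitely many such bases.

Let $P$ be a cube of side $2$, let $N_0$ be a large constant, and put
\[
e(P)=\int_{N_0P\cap\Sigma_i}|Eu|\,dx .
\]
A bounded number of the slabs $U$ of $S_i$ meet $P$. For each of them, $U\cap3P$ contains a cube of side $\frac1{16}$. By \eqref{eq:classical} there is a rigid motion $R_U$ with
\[
\int_{U\cap N_0P}|u-R_U|\,dx\le Ce(P).
\]

Let $U,U'$ be two such slabs, and let $\xi$ be a basis vector, say with $\xi\perp\nu_j$. Then $U'=U+l\xi$ for an integer $l$ with $|l|\le C$. The set $Y=U\cap3P\cap S_j$ has measure at least $c$, by \eqref{eq:density}. If $N_0$ is large enough, then for $x\in Y$ the segment from $x$ to $x+l\xi$ lies in $N_0P\cap S_j$. For almost every such $x$,
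\[
(u(x+l\xi)-u(x))\cdot\xi=\int_0^l\big(Eu(x+t\xi)\,\xi\big)\cdot\xi\,dt .
\]
By \eqref{eq:rigid}, $R_{U'}(x+l\xi)\cdot\xi=R_{U'}(x)\cdot\xi$. Hence
\[
|(R_U-R_{U'})(x)\cdot\xi|\le C|u-R_U|(x)+C|u-R_{U'}|(x+l\xi)+C\Big|\int_0^l|Eu(x+t\xi)|\,dt\Big| .
\]
Integrate over $Y$ and use \eqref{eq:affine}. Doing this for every basis vector gives $\sup_P|R_U-R_{U'}|\le Ce(P)$. So a single rigid motion $R^P$ satisfies
\begin{equation}\label{eq:cell}
\int_{P\cap S_i}|u-R^P|\,dx\le Ce(P).
\end{equation}

\textbf{Step 2: gluing.} For $z\in\Z^n$ let $P_z=z+[-1,1]^n$, and let $\varphi_z$ be the product of hat functions supported in $P_z$, so that $\sum_z\varphi_z=1$. Put $V=\sum_z\varphi_zR^{P_z}$.

If $P_z$ and $P_{z'}$ have overlapping interiors, they share a unit cube. Then \eqref{eq:density}, \eqref{eq:affine} and \eqref{eq:cell} give
\[
\sup_{P_z}|R^{P_z}-R^{P_{z'}}|\le C\big(e(P_z)+e(P_{z'})\big).
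\]
On $P_z$ we have $EV=\sum_{z'}\sym\big((R^{P_{z'}}-R^{P_z})\otimes\nabla\varphi_{z'}\big)$. Summing over the cubes $P_z$ that meet $Q$, we find that
\[
\int_Q|EV|\,dx+\int_{Q\cap S_i}|u-V|\,dx\le C\int_{NQ\cap\Sigma_i}|Eu|\,dx
\]
for a suitable $N$. Now apply \eqref{eq:classical} to $V$ on $Q$, and recall that $\ell(Q)\ge1$.
\end{proof}

\begin{proposition}\label{prop:PK1}
The weight $w$ in \eqref{eq:w} satisfies $(PK_1)$.
\end{proposition}

\begin{proof}
For a cube $Q$ let $k=k(Q)$. Let $R_Q$ and $R'_Q$ be given by Lemma \ref{lem:slabs} with $i=k$ and $i=k+1$, respectively. By \eqref{eq:size} and doubling,
\begin{equation}\label{eq:RQ}
\frac1{|Q|}\int_{Q\cap S_k}|u-R_Q|\,dx+\frac1{|Q|}\int_{Q\cap S_{k+1}}|u-R'_Q|\,dx\le C\ell(Q)\|Eu\|_{1,NQ}.
\end{equation}
We compare these rigid motions using \eqref{eq:density} and \eqref{eq:affine}. On $Q\cap S_k\cap S_{k+1}$ we compare $R_Q$ with $R_Q'$. If $Q'$ is a dyadic child of $Q$, then $k(Q')$ is $k$ or $k+1$, and on $Q'\cap S_{k(Q')}$ we compare $R_{Q'}$ with $R_Q$ or $R'_Q$ accordingly. This gives
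\[
\sup_Q|R_Q-R_{Q'}|\le C\ell(Q)\|Eu\|_{1,NQ}.
\]

Let $Q_j(x)$ be the dyadic subcube of $Q$ of generation $j$ that contains $x$. Since $u$ is Lipschitz, \eqref{eq:RQ} and \eqref{eq:affine} show that $R_{Q_j(x)}(x)\to u(x)$. Hence for almost every $x\in Q$,
\[
|u(x)-R_Q(x)|\le C\ell(Q)\sum_{j\ge0}2^{-j}\|Eu\|_{1,NQ_j(x)} .
\]
For each $j$, the $N$-fold dilates of the cubes of generation $j$ lie in $NQ$ and have bounded overlap. Integrating over $Q$ against $w$ therefore gives $\|u-R_Q\|_{1,Q}\le C\ell(Q)\|Eu\|_{1,NQ}$.
\end{proof}

\section{Instability under a shear}\label{sec:shear}

\subsection{A brief overview of the argument}

The strain $\sym(e_1\otimes e_2)$ can be produced either by $\partial_2u_1$ or by $\partial_1u_2$. So it can be redistributed by oscillations in $x_1$ and also by oscillations in $x_2$. If the slabs had only these two normal directions, we could push the strain into the gaps of one generation after another. Each step would multiply the weight by $\delta$ and the $p$th power integral of the strain by about $2^{p-1}$, and $\delta2^{p-1}<1$. The slanted slabs prevent this for $w$. The shear straightens them inside the gaps of the earlier generations, which is the only place where we need them to be straight.

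\subsection{The shear}

Let $I_0=\R$, and for even $j\ge2$ let
\[
I_j\equiv\big\{t\in I_{j-2}:\lambda_jt\in[-\tfrac14,\tfrac14]+\Z\big\}.
\]
Let $\gamma$ be the $1$-periodic function with $\gamma(t)=t$ on $[-\frac14,\frac14]$ and $\gamma(t)=\frac12-t$ on $[\frac14,\frac34]$. Define
\[
g_j(t)\equiv(-1)^{j/2+1}\varepsilon\,h_j\,\gamma(\lambda_jt)\,\one_{I_{j-2}}(t),\qquad g_{<k}\equiv\sum_{j<k,\ j\text{ even}}g_j,\qquad g\equiv\lim_{k\to\infty}g_{<k}.
\]
The endpoints of the components of $I_{j-2}$ lie in $h_j\Z$, so each $g_j$ is Lipschitz.

For almost every $t$, the sequence $\gamma'(\lambda_jt)\one_{I_{j-2}}(t)$, $j=2,4,\dots$, has the form $1,\dots,1,-1,0,0,\dots$, or else is identically $1$. Because the signs in $g_j$ alternate, $|g_{<k}'|\le2\varepsilon$. For the same reason,
\begin{equation}\label{eq:slope}
g_{<k}'=\varepsilon_k\quad\text{in the interior of }I_{k-1},\qquad k\text{ odd}.
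\end{equation}
Thus $\|g'\|_\infty\le2\varepsilon$. We also have $g(0)=0$, and $|g-g_{<k}|\le h_{k+1}$ for odd $k$.

With $\Phi$ as in Theorem \ref{thm:unstable}, the pushforward of $w$ is $\widetilde w(y)=\sum_k\delta^k\psi(s_k(y))$. We list the phases $s_k$ together with approximations $t_k$:
\[
\begin{array}{lll}
k\text{ even}:&s_k=\lambda_ky_2,&t_k=\lambda_ky_2,\\[2pt]
k\text{ odd}:&s_k=\lambda_k\big(y_1+\varepsilon_ky_2-g(y_2)\big),\quad&t_k=\lambda_k\big(y_1+\varepsilon_ky_2-g_{<k}(y_2)\big).
\end{array}
\]
Then
\begin{equation}\label{eq:phase}
|s_k-t_k|\le\lambda_k/\lambda_{k+1}.
\end{equation}
For even $k$ we have $\nabla t_k=\lambda_ke_2$. For odd $k$, \eqref{eq:slope} gives $\nabla t_k=\lambda_ke_1$ wherever $y_2$ is interior to $I_{k-1}$.

\subsection{The test fields}

\begin{proposition}\label{prop:fail}
The weight $\widetilde w$ fails $(K_p)$ on the cube $[-1,1]^n$.
\end{proposition}

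\begin{proof}
By \eqref{eq:delta} there is a smooth $1$-periodic function $\rho\ge0$, with support in $(-\frac14,\frac14)+\Z$, such that
\[
\int_0^1\rho\,dt=1,\qquad\vartheta\equiv\delta\int_0^1\rho^p\,dt<1 .
\]
Let $\Theta$ be a periodic primitive of $\rho-1$, and fix a nonzero $\phi\in C_c^\infty(-\frac1{10},\frac1{10})$.

Fix an integer $m\ge1$, and let $J$ be a large even integer. The symbol $o(1)$ refers to $J\to\infty$ with $m$ fixed, uniformly in $y$. The constants $c$ and $C$ depend on neither $J$ nor $m$.

\textbf{Step 1: construction.} Put
\[
\zeta(y)=\prod_{i\ne2}\phi(\lambda_{J-1}y_i),\qquad u^J=h_J\,\zeta\,\phi(\lambda_Jy_2)\,e_1,\qquad f_J=\zeta\,\phi'(\lambda_Jy_2).
\]
These are supported in the box
\[
\mathcal B=\big\{y:|y_2|\le h_J/10,\ |y_i|\le h_{J-1}/10\text{ for }i\ne2\big\}.
\]
We have $\nabla u^J=f_J\,e_1\otimes e_2+o(1)$, and $\int|f_J|^p\,dy=c_\phi|\mathcal B|$ with $c_\phi>0$ independent of $J$. On $\mathcal B$ we have $|s_k|<\frac14$ for all $k\le J$. Hence $y_2$ is interior to $I_J$ there, and
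\begin{equation}\label{eq:wB}
\widetilde w\le C\delta^J\quad\text{on }\mathcal B .
\end{equation}

Let $(\iota,\iota')=(1,2)$ if $k$ is even, and $(\iota,\iota')=(2,1)$ if $k$ is odd. For $J<k\le J+m$ define
\[
f_k=f_{k-1}\,\rho(t_k),\qquad u^k=u^{k-1}+h_k\,f_{k-1}\,\Theta(t_k)\,e_{\iota}.
\]
If $k$ is odd, then $y_2$ is interior to $I_{k-1}$ on $\supp f_{k-1}$, because of the support of $\rho$. So for every $k$,
\begin{equation}\label{eq:straight}
\nabla t_k=\lambda_ke_{\iota'}\quad\text{near }\supp f_{k-1}.
\end{equation}
Thus $f_k$ and $u^k$ are smooth and supported in $\mathcal B$, with $|f_k|\le C_m$ and $|\nabla f_k|\le C_m\lambda_k$. Since $\lambda_{k-1}/\lambda_k=o(1)$,
\begin{equation}\label{eq:step}
\nabla u^k-\nabla u^{k-1}=(f_k-f_{k-1})\,e_\iota\otimes e_{\iota'}+o(1).
\end{equation}
Let $u=u^{J+m}$. The symmetric parts in \eqref{eq:step} telescope, and so
\begin{equation}\label{eq:strain}
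Eu=f_{J+m}\sym(e_1\otimes e_2)+o(1).
\end{equation}

If $\chi$ is continuous and $1$-periodic, then \eqref{eq:straight} and an integration by parts in $y_{\iota'}$ give
\begin{equation}\label{eq:equi}
\int|f_{k-1}|^p\chi(t_k)\,dy=\Big(\int_0^1\chi\,dt\Big)\int|f_{k-1}|^p\,dy+o(1)|\mathcal B| .
\end{equation}

\textbf{Step 2: the strain is small.} If $J$ is large, then \eqref{eq:phase} and the support of $\rho$ show that $\psi(s_k)=0$ on $\supp f_{J+m}$ for all $k\le J+m$. Hence $\widetilde w\le C\delta^{J+m}$ on that set. Using \eqref{eq:strain}, \eqref{eq:wB}, and then \eqref{eq:equi} $m$ times with $\chi=\rho^p$, we obtain
\begin{equation}\label{eq:upper}
\int|Eu|^p\,\widetilde w\,dy\le C\delta^{J+m}\int|f_{J+m}|^p\,dy+o(1)\delta^J|\mathcal B|\le\big(C\vartheta^m+o(1)\big)\delta^J|\mathcal B| .
\end{equation}

\textbf{Step 3: the gradient is not small.} Where $\psi(t_{J+1})>0$ we have $\rho(t_{J+1})=0$, so that $f_k=0$ for all $k>J$. Only even $k$ contribute a main term to $\partial_2u_1$ in \eqref{eq:step}, and $J+1$ is odd. Hence $\partial_2u_1=f_J+o(1)$ at those points. Since $\widetilde w\ge\delta^{J+1}\psi(s_{J+1})$, we get from \eqref{eq:phase} and \eqref{eq:equi} that
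\begin{equation}\label{eq:low}
\int|\nabla u|^p\,\widetilde w\,dy\ge\delta^{J+1}\Big(\int|f_J|^p\psi(t_{J+1})\,dy-o(1)|\mathcal B|\Big)\ge\big(c-o(1)\big)\delta^J|\mathcal B| .
\end{equation}

Let $Q=[-1,1]^n$. The field $u$ vanishes off $\mathcal B$, and $\widetilde w(\mathcal B)\le\widetilde w(Q\setminus\mathcal B)$ for large $J$. So for every matrix $A$,
\[
\int_Q|\nabla u|^p\,\widetilde w\,dy\le C\int_Q|\nabla u-A|^p\,\widetilde w\,dy .
\]
If $(K_p)$ held on $Q$, then \eqref{eq:upper} and \eqref{eq:low} would give $c\le C\vartheta^m$ on letting $J\to\infty$. This is false for large $m$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:unstable}}

By Lemma \ref{lem:size} and Proposition \ref{prop:PK1}, $w$ belongs to $A_a$ and satisfies $(PK_1)$. Propositions \ref{prop:above} and \ref{prop:rigidity} then give $(K_r)$ and $(GR_r)$ for all $r>1$, and Lemma \ref{lem:PKP} gives $(P_1)$.

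The map $\Phi$ is biLipschitz and preserves Lebesgue measure. A change of variables and doubling show that $\widetilde w$ also belongs to $A_a$ and satisfies $(P_1)$. By Proposition \ref{prop:fail}, it fails $(K_p)$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:chain}}

By doubling, we may increase $\Lambda$ and assume that $\Lambda>1$. A cube satisfies the Boman chain condition \cite{Ch,DRS}. That is, there are a constant $N=N(n,\Lambda)$ and a family $\mathcal W$ of cubes covering the interior of $Q$, with a central cube $P_0$, such that:
\begin{itemize}
\item $\sum_{P\in\mathcal W}\one_{\Lambda P}\le N\one_Q$;
\item each $P\in\mathcal W$ is the last member of a chain of distinct cubes $P_0,\dots,P_k\in\mathcal W$ with $P\subset NP_j$ for all $j$;
\item each intersection $P_j\cap P_{j+1}$ contains a cube whose $N$-fold dilate contains $P_j\cup P_{j+1}$.
\end{itemize}

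Put $b_P=\|h\|_{r,\Lambda P}$, and choose $c_P$ with $\|f-c_P\|_{r,P}\le b_P$. By doubling, $|c_{P_j}-c_{P_{j+1}}|\le C(b_{P_j}+b_{P_{j+1}})$. Hence
\[
|c_P-c_{P_0}|\le CF\quad\text{on }P,\qquad F\equiv\sum_{P'\in\mathcal W}b_{P'}\one_{NP'}.
\]
For $\varphi\ge0$, doubling gives
\[
\int F\varphi\,w\le C\int\Big(\sum_{P'\in\mathcal W}b_{P'}\one_{P'}\Big)(M_1\varphi)\,w .
\]
By duality and bounded overlap,
\[
\|F\|_{L^r(w)}\le Cr\Big(\sum_{P'\in\mathcal W}b_{P'}^r\,w(P')\Big)^{1/r}\le Cr\|\one_Qh\|_{L^r(w)} .
\]
The same bound holds for $\sum_{P}|f-c_P|\one_P$. Since $|f-c_{P_0}|\le\sum_P|f-c_P|\one_P+CF$ a.e.\ on $Q$, the lemma follows. \qed

\end{document}
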